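\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\q}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\ctn}{ctn}

\title[Moulton's theorem in the curved $N$-body problem]{A short proof of Moulton's theorem in the curved $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diacu, Stoica, and Zhu showed that any $N$ positive masses admit ordinary central configurations in $\Sp^3$ and in $\Hy^3$, and that in $\Hy^3$ there are exactly $N!/2$ classes of geodesic central configurations for each positive value of the moment of inertia. We give short, self-contained proofs of both theorems. The force on an outermost body determines the geodesic, the two outermost bodies determine the sign of the multiplier, and uniqueness follows from the tangent-line inequality for convex functions. With one more lemma, the same argument gives the count $N!/2$ on a half circle of $\Sp^3$ whenever the moment of inertia is less than the smallest mass. This bound cannot be improved in general.
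\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1910 Moulton proved that $N$ positive masses on a Euclidean line form exactly $N!/2$ classes of central configurations, one for each ordering up to reversal, \cite{Moulton}. This note concerns the counterpart of his theorem in spaces of constant nonzero curvature.

\subsection{Motivation}

In the curved $N$-body problem the bodies move in $\Sp^3$ or $\Hy^3$ and interact through the cotangent potential, \cite{Diacu}. Diacu, Stoica, and Zhu defined central configurations for this problem and showed that each of them generates a family of relative equilibria, \cite{DSZ}. Their two main results about the set of central configurations are an existence theorem for arbitrary masses and Moulton's theorem in $\Hy^3$. These are Theorems 4 and 6 of the March 2016 preprint, whose numbering we use.

\subsection{Brief history}

The proof of Moulton's theorem in \cite{DSZ} has several stages. Geodesic configurations are moved to a standard geodesic by classifying the great 2-spheres and the geodesics that can carry central configurations. A formula for the multiplier is derived and shown to give a negative value. The components of a level set of the moment of inertia are identified as disks, a Hessian computation shows that every critical point on such a disk is a local minimum, and a mountain pass argument excludes a second one. Existence in $\Sp^3$ is obtained separately, from the connected components of a level set for bodies on a 2-sphere. Zhu returned to these questions in \cite{ZhuThesis} and \cite{Zhu}. In the latter paper he found the Morse index of the geodesic configurations and obtained the count $N!/2$ on a half circle of $\Sp^3$ when the moment of inertia is less than half the smallest mass.

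In the Euclidean case there is a well-known shorter route. Homogeneity allows one to fix the multiplier instead of the size, and then Moulton's configurations are the critical points of a single function that is strictly convex for each ordering. This proof is given by Iturriaga and Maderna, who credit the normalization to Yoccoz, \cite[Lemma 1]{IM}. Curved spaces have no dilations, so uniqueness for a fixed multiplier does not by itself give uniqueness for a fixed size.

\subsection{Our goal}

We will show that convexity is enough even without dilations. Two central configurations of the same size can be compared directly, knowing only that their multipliers are negative. Both this sign and the reduction to a standard geodesic can be read off from the outermost bodies. We thus need no classification of great spheres, no formula for the multiplier, no topology of level sets, and no mountain pass theorem.

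Some of the ingredients are borrowed. The use of convexity comes from the Euclidean proof just described, and our comparison is the standard argument that the Lagrange conditions are sufficient in a convex minimization problem, \cite[Section 5.5.3]{BV}. Minimization on a geodesic of $\Hy^3$, and the choice of a moment of inertia below the smallest mass in $\Sp^3$, are from \cite{DSZ}. No result of these works is assumed.

\subsection{Summary and organization}

Section \ref{sec:cc} contains the definitions and Section \ref{sec:red} two short lemmas. In Section \ref{sec:ex} we prove the existence theorem in both spaces at once, and in Section \ref{sec:H} Moulton's theorem in $\Hy^3$. Section \ref{sec:S}, which is not needed for those proofs, doubles the range of Zhu's count on the sphere. Section \ref{sec:con} has some closing comments.

\section{Central configurations}\label{sec:cc}

In this section we recall the setting of \cite{DSZ}. Give $\R^4$ the quadratic form $x^2+y^2+z^2+\sigma w^2$, where $\sigma=\pm1$, and let $\M^3$ be the set on which this form equals $\sigma$, with $w>0$ if $\sigma=-1$. Thus $\M^3=\Sp^3$ for $\sigma=1$ and $\M^3=\Hy^3$ for $\sigma=-1$. The symbols $\sn,\csn,\ctn$ mean $\sin,\cos,\cot$ in the first case and $\sinh,\cosh,\coth$ in the second.

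Fix $N\ge2$ positive masses $m_1,\dots,m_N$, and let $m$ be the smallest. A configuration consists of $N$ distinct points $\q_i=(x_i,y_i,z_i,w_i)\in\M^3$, no two of them antipodal in the spherical case. With $d_{ij}$ the distance from $\q_i$ to $\q_j$, the force function and the moment of inertia are
\[
U=\sum_{i<j}m_im_j\ctn d_{ij},\qquad I=\sum_{i}m_i(x_i^2+y_i^2).
\]

\begin{definition}
A configuration is central if there is a $\lambda\in\R$, called the multiplier, such that
\begin{equation}\label{cc}
\nabla_{\q_i}U=\lambda\nabla_{\q_i}I,\qquad i=1,\dots,N.
\end{equation}
It is called ordinary if some $\nabla_{\q_i}U$ is nonzero, and geodesic if all the bodies lie on one geodesic.
\end{definition}

Let $G$ be $SO(2)\times SO(2)$ for $\Sp^3$ and $SO(2)\times SO^+(1,1)$ for $\Hy^3$. The first factor rotates the $xy$-plane, and the second acts on the $zw$-plane by circular or hyperbolic rotations. These isometries preserve $U$ and $I$, and hence equation \eqref{cc}. Two ordinary central configurations are \emph{equivalent} if an element of $G$ takes one to the other, and it is the equivalence classes that are counted.

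Let $\uu_{ij}=-\nabla_{\q_i}d_{ij}$ be the unit vector at $\q_i$ that points along the shortest arc to $\q_j$. Then
\begin{equation}\label{grad}
\nabla_{\q_i}U=\sum_{j\ne i}\frac{m_im_j}{\sn^2d_{ij}}\,\uu_{ij},\qquad
\nabla_{\q_i}I=2m_i\bigl[(x_i,y_i,0,0)-\sigma(x_i^2+y_i^2)\,\q_i\bigr].
\end{equation}
The first formula is the chain rule. The second is the projection of the ambient gradient $2m_i(x_i,y_i,0,0)$ to the tangent space at $\q_i$.

\section{Reduction results}\label{sec:red}

In this section we pass to one coordinate per body. Let $J=\R$ for $\Hy^3$ and $J=(-\pi/2,\pi/2)$ for $\Sp^3$, and put
\[
\Gamma=\{(\sn t,0,0,\csn t): t\in J\}.
\]
This is a complete geodesic of $\Hy^3$, or an open half of a great circle of $\Sp^3$, parametrized by arc length. Two facts are immediate from \eqref{grad}. If all the bodies lie on a geodesic, then each $\nabla_{\q_i}U$ is tangent to it. If $\q_i\in\Gamma$, then $\nabla_{\q_i}I$ lies in the $xw$-plane, so it is tangent to $\Gamma$.

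\begin{lemma}\label{lem:geo}
Every geodesic central configuration in $\Hy^3$ is ordinary and is equivalent to one on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\q_k$ be an outermost body on the geodesic. The vectors $\uu_{kj}$ are all equal, so $\nabla_{\q_k}U\neq0$. Since $w_k>|z_k|$, we can apply an element of $G$ to make $y_k=z_k=0$, that is, $\q_k\in\Gamma$. Now the nonzero vector $\nabla_{\q_k}U=\lambda\nabla_{\q_k}I$ is tangent at $\q_k$ both to the geodesic of the bodies and to $\Gamma$. Hence the two geodesics coincide.
\end{proof}

We describe a configuration on $\Gamma$ by the vector $\theta\in J^N$ for which $\q_i=(\sn\theta_i,0,0,\csn\theta_i)$. Whenever an ordering of the bodies is fixed, we relabel them so that $\theta$ belongs to the open convex set
\[
C=\{\theta\in J^N:\theta_1<\dots<\theta_N\}.
\]
On this set
\[
U(\theta)=\sum_{i<j}m_im_j\ctn(\theta_j-\theta_i),\qquad I(\theta)=\sum_i m_i\sn^2\theta_i.
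\]
Both sides of \eqref{cc} are tangent to $\Gamma$, so $\theta$ is a central configuration in $\M^3$ if and only if these two functions of $\theta$ satisfy
\begin{equation}\label{line}
dU(\theta)=\lambda\,dI(\theta).
\end{equation}

\begin{lemma}\label{lem:sign}
Every central configuration on $\Gamma$ is ordinary and has $\lambda<0$. Two of them, $\theta$ and $\theta'$, are equivalent if and only if $\theta'=\pm\theta$.
\end{lemma}

\begin{proof}
Since $\ctn$ has negative derivative, $\partial U/\partial\theta_1>0>\partial U/\partial\theta_N$ on $C$, so the configuration is ordinary. Moreover, $\partial I/\partial\theta_i=m_i\sn2\theta_i$ has the sign of $\theta_i$. Thus \eqref{line} gives $\lambda\theta_1>0>\lambda\theta_N$, and $\theta_1<\theta_N$ forces $\lambda<0$.

If an element of $G$ takes $\theta$ to $\theta'$, its first factor takes each $(\sn\theta_i,0)$ to $(\sn\theta_i',0)$. These vectors are not all zero, so that factor is $\pm\mathrm{id}$, and $\theta'=\pm\theta$. Conversely, the half turn of the $xy$-plane takes $\theta$ to $-\theta$.
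\end{proof}

\section{Existence of ordinary central configurations}\label{sec:ex}

We can now treat both signs of the curvature with one minimization.

\begin{theorem}\label{thm:ex}
Let $c>0$, and in the case of $\Sp^3$ assume that $c<m$. For each ordering of the bodies there is an ordinary central configuration on $\Gamma$ with $I=c$. In particular, any positive masses have a continuum of classes of ordinary central configurations, both in $\Sp^3$ and in $\Hy^3$.
\end{theorem}

\begin{proof}
Let $K=\{\theta\in J^N:\theta_1\le\dots\le\theta_N,\ I(\theta)=c\}$. On this set $\sn^2\theta_i\le c/m$, so $K$ is a closed subset of a cube $[-a,a]^N\subset J^N$ and is compact. It meets $C$, because along a ray from the origin in $C$ the function $I$ grows from $0$ to $\infty$ in $\Hy^3$, and from $0$ to a limit of at least $m$ in $\Sp^3$.

The function $\ctn\colon[0,2a]\to(-\infty,+\infty]$ is continuous and is infinite only at $0$. Hence $U$ attains a minimum on $K$, at a point $\theta\in C$. Since $\theta\neq0$, we have $dI(\theta)\ne0$, and the Lagrange multiplier rule gives \eqref{line}. This central configuration is ordinary by Lemma \ref{lem:sign}. Different values of $c$ give different classes, since $G$ preserves $I$.
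\end{proof}

\section{Moulton's theorem}

In this section we show that the configurations just found are unique, first in $\Hy^3$ and then in $\Sp^3$.

\subsection{Geodesic central configurations in $\Hy^3$}\label{sec:H}

\begin{theorem}\label{thm:H}
For any positive masses $m_1,\dots,m_N$ and any $c>0$, there are exactly $N!/2$ classes of geodesic central configurations in $\Hy^3$ with $I=c$, one for each ordering of the bodies up to reversal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:geo} we may work on $\Gamma$. Fix an ordering, and suppose that $\theta\ne\theta'$ are central configurations in $C$ with $I=c$. As $\sinh^2$ is strictly convex, so is $I$, and therefore
\begin{equation}\label{inward}
dI(\theta)(\theta'-\theta)<I(\theta')-I(\theta)=0.
\end{equation}
As $\coth$ is convex on $(0,\infty)$, the function $U$ is convex on $C$. The multiplier $\lambda$ of $\theta$ is negative by Lemma \ref{lem:sign}, so
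\begin{equation}\label{compare}
U(\theta')-U(\theta)\ \ge\ dU(\theta)(\theta'-\theta)\ =\ \lambda\,dI(\theta)(\theta'-\theta)\ >\ 0.
\end{equation}
Exchanging $\theta$ and $\theta'$ gives $U(\theta)>U(\theta')$, a contradiction.

Together with Theorem \ref{thm:ex}, this shows that each of the $N!$ orderings contains exactly one central configuration with $I=c$. By Lemma \ref{lem:sign} the classes are the pairs $\{\theta,-\theta\}$, whose members have opposite orderings.
\end{proof}

\subsection{Geodesic central configurations in $\Sp^3$}\label{sec:S}

If $c<m/2$, then $I=c$ forces $|\theta_i|<\pi/4$ for all $i$. Since $\sin^2$ is strictly convex on $(-\pi/4,\pi/4)$ and $\cot$ is convex on $(0,\pi/2)$, the proof above applies unchanged and recovers the count in \cite{Zhu}. For larger $c$ the function $I$ is no longer convex in the relevant region, but inequality \eqref{inward} survives.

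\begin{lemma}\label{lem:S}
In the spherical case, if $\theta\neq\theta'$ belong to $J^N$ and $I(\theta)=I(\theta')=c<m$, then $dI(\theta)(\theta'-\theta)<0$.
\end{lemma}

\begin{proof}
We first show that, for $\varphi\in J^N$ and $v\ne0$,
\begin{equation}\label{second}
I(\varphi)<m\ \text{ and }\ dI(\varphi)v=0\quad\Longrightarrow\quad d^2I(\varphi)(v,v)>0.
\end{equation}
This is clear for $\varphi=0$. Otherwise put $s_i=\sin\varphi_i$, $b_i=v_i\cos\varphi_i$, and $B=\sum m_ib_i^2>0$. The condition $dI(\varphi)v=0$ says that the vectors $(\sqrt{m_i}\,s_i)_i$ and $(\sqrt{m_i}\,b_i)_i$ are orthogonal. Bessel's inequality for the $i$-th coordinate vector gives
\[
\frac{m_is_i^2}{I(\varphi)}+\frac{m_ib_i^2}{B}\le1.
\]
Since $I(\varphi)<m_i$, we get $m_ib_i^2\le B\cos^2\varphi_i$, that is, $m_iv_i^2\le B$. Also $\sum s_i^2\le I(\varphi)/m<1$. Then \eqref{second} follows from
\[
\tfrac12\,d^2I(\varphi)(v,v)=B-\sum_i m_iv_i^2s_i^2\ \ge\ B\Bigl(1-\sum_i s_i^2\Bigr)>0.
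\]

For $0\le t\le1$, let $M(t)$ be the maximum of $I$ on the segment from $t\theta$ to $t\theta'$. At the endpoints $I\le c$, and by \eqref{second} the maximum cannot be attained in the interior if $t>0$ and $M(t)<m$. So the continuous function $M$ omits the interval $(c,m)$. As $M(0)=0$, we conclude that $M(1)\le c$. Thus $I$ never exceeds $I(\theta)$ on the segment from $\theta$ to $\theta'$, which gives $dI(\theta)(\theta'-\theta)\le0$. Equality is ruled out by \eqref{second}.
\end{proof}

\begin{theorem}\label{thm:S}
For any positive masses and any $c\in(0,m)$, the central configurations with $I=c$ on the half circle $\Gamma\subset\Sp^3$ form exactly $N!/2$ classes, one for each ordering of the bodies up to reversal.
\end{theorem}

\begin{proof}
If $I(\theta)=c$ and $i\neq j$, then $\sin^2\theta_i+\sin^2\theta_j<1$, so $|\theta_i|+|\theta_j|<\pi/2$. Hence, on a segment joining two points of $C$ with $I=c$, all the differences $\theta_j-\theta_i$, $i<j$, stay in $(0,\pi/2)$, where $\cot$ is convex. So $U$ is convex on the segment, and \eqref{compare} holds with Lemma \ref{lem:S} in place of \eqref{inward}. The rest of the proof of Theorem \ref{thm:H} is unchanged.
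\end{proof}

\begin{remark}
The conclusion can fail at $c=m$, as the two-body example of \cite[Theorem 7]{DSZ} shows. For $m_1=m_2=m$, every pair $(\theta_1,\theta_1+\pi/2)$ with $-\pi/2<\theta_1<0$ has $I=m$ and satisfies \eqref{line} with $\lambda=m/\sin2\theta_1$.
\end{remark}

\section{Conclusions}\label{sec:con}

Theorems \ref{thm:ex} and \ref{thm:H} recover in full the existence theorem and the hyperbolic Moulton theorem of \cite{DSZ}, using only compactness, Lagrange multipliers, and the convexity of $\coth$ and $\sinh^2$. Inequality \eqref{compare} also explains why there is one central configuration for each ordering: it is the strict minimizer of $U$ among the configurations on $\Gamma$ with that ordering and that moment of inertia. As far as we know, Theorem \ref{thm:S} is new for $m/2\le c<m$. The method does not count the geodesic central configurations of $\Sp^3$ that leave the half circle $\Gamma$ or have $I\ge m$, where the convexity we used can fail.

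\end{document}
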